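\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{mst}{Mixture-Set Theorem}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cp}{\mathsf{c}}
\newcommand{\hra}{\rightharpoonup}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Structured Multidimensional\\ Expected Utility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Risks in several dimensions can be evaluated together, apart, or one conditional on another. Ke and Zhang (2026) arrange these possibilities on a tree and characterize the resulting \textit{structured multidimensional expected utility} representation by seven axioms. We give a shorter proof of both directions of their theorem, with no added assumption. For sufficiency, we turn indifference classes into a mixture set and read the tree off the connected components of a graph. For necessity, we work with the given tree and never rearrange it. The only representation theorem we take as known is the mixture-set theorem.
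\end{abstract}

\section{Introduction}

A decision maker who faces risk in several dimensions must settle the order in which she takes expectations and combines dimensions. \citet{KZ} describe this order by a rooted tree and call the resulting model \textit{structured multidimensional expected utility} (SMEU). Their main result, Theorem 2 of their paper, characterizes SMEU by seven axioms. Its proof runs through eighteen lemmas in an appendix and an online appendix. This paper proves the same theorem by a shorter route.

An example shows where the difficulty lies. With two dimensions, let
\[
U(p)=\sum_{x_1}p_1(x_1)\,u\big(x_1,\ \bE^p[x_2\mid x_1]\big).
\]
This function is affine along mixtures of lotteries that share no value of $x_1$. It need not be affine along other mixtures, and it can jump when two values of $x_1$ merge. The axioms therefore provide only restricted forms of independence and continuity, and a proof of sufficiency must make do with these. Now take $u(x_1,v)=x_1+v$. The formula still conditions dimension 2 on dimension 1. But the decision maker also behaves as if she conditioned 1 on 2, and she ignores their correlation. The hypotheses of the axioms refer to such behavior, so a proof of necessity must handle relations between dimensions that the given tree does not display.

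Four arguments account for most of the simplification. The first is an interpolation between two lotteries, along which the indifference class is locally constant or locally monotone (Lemma \ref{l:prop}). It shows that revealed conditioning is transitive and that many coordinates can be changed at once. Both directions of the proof use it, and it replaces several explicit constructions of finite chains of consequences.

The second is to mix indifference classes instead of lotteries (Lemma \ref{l:affine}). Any two classes other than the best and the worst have representatives to which restricted independence applies, so these classes form an ordinary mixture set. Mixing with one fixed class then extends the utility to the two extremes.

The third concerns correlation (Lemma \ref{l:add}). Two lotteries with the same marginals on two blocks of dimensions differ by a sum of $2\times2$ swaps. Pairwise neglect of correlation therefore implies neglect between blocks, and separability follows without an induction over trees.

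The fourth compares an SMEU utility with the continuous function that agrees with it on lotteries without tied coordinates (Lemma \ref{l:key}). If choices reveal that every dimension can be conditioned on $i$, the two agree whenever there are no ties in dimension $i$. This forces the aggregators between $i$ and the top of its branch to be affine, which leads to the required form of independence.

\subsection{Related Literature}

The model, the axioms, and the theorem are due to \citet{KZ}, whose proof is the only earlier one we know of. \citet{Zhang} studies a two-dimensional predecessor. The recursion comes from \citet{KP}, and the dominance test in Definition \ref{d:hra} adapts the recursivity axiom of \citet{CE}.

We keep several parts of the argument of Ke and Zhang and prove them again here. One is their plan for sufficiency: establish transitivity, find a conditioning dimension in each connected set, obtain a partially affine utility, and recurse. The perturbations behind betweenness and substitution in our Lemma \ref{l:affine} are adapted from their Lemma 17. The routine part of necessity (Step 1 of Appendix \ref{a:nec}) follows their Lemmas 1, 3, 4, 12, and 13 and their verification of RCT perfection. They also break ties by small perturbations, notably in their Lemma 15. The four arguments above take the place of, respectively, their Lemma 5; their Lemmas 10, 18, and 19; their Lemma 14; and their Lemmas 2 and 15. Their finest bracket partitions, and the adaptation of \citet{Gorman} on which these rest (Lemmas 9 and 16), are not needed at all.

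Our tools are classical. The mixture-set theorem goes back to \citet{HM}, and the use of the diagonal as a utility scale to \citet{Wold}. The $2\times2$ swaps are the standard moves between contingency tables with fixed margins \citep{DS}. The step from dependence on marginals to additivity is that of \citet{F65}, applied to mixtures with disjoint supports. Building a tree by removing a dominating vertex from each component is familiar from the study of comparability graphs of trees, which began with \citet{Wolk}.

Section \ref{s:setup} recalls the model, Section \ref{s:axioms} states the axioms and the theorem, and Section \ref{s:end} concludes. Appendix \ref{a:proofs} contains the complete proof.

\section{Setup and Representation}\label{s:setup}

The set of dimensions is $I=\{1,\dots,N\}$ with $N>1$. Outcomes in each dimension form a nondegenerate compact interval, which we rescale to $[0,1]$. For $A\subseteq I$, put $X_A=[0,1]^A$ and $A^\cp=I\setminus A$, and let $X=X_I$. The least and greatest points of any $X_A$ are written $\zero$ and $\one$. A function $f$ is \textit{strictly increasing} if $f(x)>f(y)$ whenever $x\geqslant y$ and $x\neq y$.

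\medskip
\textbf{Lotteries.} A lottery on $X_A$ is a finitely supported probability measure, and $\Delta(X_A)$ is the set of these. We identify a point $x$ with its Dirac measure $\delta_x$ and abbreviate $\alpha p+(1-\alpha)q$ to $p\alpha q$. The marginal of $p$ on $B$ is $p_B$, and $p_{B|y}$ is that marginal given the values $y$ of some other coordinates. The product of lotteries on disjoint sets of dimensions is $(p,q)$. Two lotteries are \textit{$i$-disjoint} if their marginals on $i$ have disjoint supports. A list of points $\bx=(x^1,\dots,x^n)$ is \textit{$i$-distinct} if no two of its members have the same $i$th coordinate, and a lottery is $i$-distinct if its support is.

\medskip
\textbf{Preference.} The primitive is a relation $\succsim$ on $\Delta(X)$. For nonempty $A$, each $z\in X_{A^\cp}$ induces a \textit{conditional preference} on $\Delta(X_A)$, where $p\succsim_z q$ means $(p,z)\succsim(q,z)$.

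\subsection{Rooted Clustered Trees}

A \textit{rooted clustered tree} (RCT) has a root $o$, and its other vertices are the cells of a partition of $I$. For a vertex $C$, let $c(C)$ be its set of children, $\bar a(C)$ the set of dimensions in its proper ancestors, and $S(C)$ the set of dimensions in $C$ and its descendants. Thus $S(o)=I$ and $\bar a(o)=\emptyset$. A \textit{history} at $C$ is a point $h\in X_{\bar a(C)}$. We omit empty histories and write $j$ for the vertex $\{j\}$.

\subsection{The SMEU Representation}

\begin{defn}\label{d:smeu}
Take an RCT, a function $u^o:\bR^{c(o)}\to\bR$, and functions $u^C:X_{\bar a(C)}\times X_C\times\bR^{c(C)}\to\bR$ for the vertices $C\neq o$. Define $U^C_h:\Delta(X_{S(C)})\to\bR$ from the leaves upward by
\begin{align}
U^C_h(p)&=\sum_{y\in\supp p_C}p_C(y)\;u^C\Big(h,\,y,\,\big(U^D_{(h,y)}(p_{S(D)|y})\big)_{D\in c(C)}\Big),\label{e:rec}\\
U^o(p)&=u^o\Big(\big(U^D(p_{S(D)})\big)_{D\in c(o)}\Big).\label{e:root}
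\end{align}
These data are an SMEU representation of $\succsim$ if, for every vertex $C$ (including $o$) and every history $h$ at $C$,
\begin{enumerate}
\item $U^C_h$ represents $\succsim_z$ for each $z\in X_{S(C)^\cp}$ that extends $h$; and
\item $U^C_h$ is continuous and strictly increasing on $X_{S(C)}$.
\end{enumerate}
\end{defn}

This is Definition 1 of \citet{KZ} up to notation. They write $U^C_h$ as a function of a lottery $p$ on all of $X$, which enters only through $p_{S(C)|h}$. No continuity in $h$ is required.

\section{Axiomatic Characterization}\label{s:axioms}

We keep the names and the numbering of the axioms in \citet{KZ}.

\begin{axiom}[Weak Order]\label{x:wo}
$\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[Consequence Monotonicity]\label{x:mon}
Distinct points $x\geqslant y$ of $X$ satisfy $x\succ y$.
\end{axiom}

\begin{axiom}[Unidimensional Independence]\label{x:one}
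Let $i\in I$, $z\in X_{\{i\}^\cp}$, and $p,q,r\in\Delta(X_i)$. If $p\succ_z q$, then $p\alpha r\succ_z q\alpha r$ for every $\alpha\in(0,1)$.
\end{axiom}

The next three axioms use two relations between dimensions. Both always refer to the full preference $\succsim$, even when a conditional preference is under discussion.

\begin{defn}\label{d:perp}
Write $i\perp j$ if $i\neq j$ and $p\sim q$ whenever $p_{\{i\}^\cp}=q_{\{i\}^\cp}$ and $p_{\{j\}^\cp}=q_{\{j\}^\cp}$.
\end{defn}

The two equalities say that $p$ and $q$ have the same marginal on $\{i,j\}^\cp$ and, given those coordinates, the same conditional marginals on $i$ and on $j$. Write $B\perp C$ if $i\perp j$ for all $i\in B$ and $j\in C$. A set $B\subsetneq A$ is \textit{minimally separable} from $A$ if it is minimal among the nonempty subsets of $A$ with $B\perp(A\setminus B)$.

\begin{axiom}[Uncorrelated Separability]\label{x:sep}
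Let $B$ be minimally separable from $A$, let $z\in X_{A^\cp}$, and let $p,q\in\Delta(X_A)$ have the same marginal on $A\setminus B$. Then $p\succsim_z q\iff(p_B,r)\succsim_z(q_B,r)$ for every $r\in\Delta(X_{A\setminus B})$.
\end{axiom}

Given positive weights $\pi^1,\dots,\pi^n$ with sum one, put $P(\bx)=\sum_k\pi^k\delta_{x^k}$.

\begin{defn}\label{d:hra}
Write $i\hra j$ if $P(\bx)\succsim P(\by)$ for all weights and all $i$-distinct lists $\bx,\by$ in $X$ such that, for each $k$, the points $x^k$ and $y^k$ agree outside $\{i,j\}$ and $x^k\succsim y^k$.\footnote{Ke and Zhang take weights in $[0,1)$. This is equivalent, since zero weights can be dropped and the case $n=1$ is a tautology.}
\end{defn}

We say that $i$ \textit{leads} $A$ if $i\in A$ and $i\hra j$ for every $j\in A$.

\begin{axiom}[Conditional Independence]\label{x:ci}
Let $i$ lead $A$ and let $z\in X_{A^\cp}$. In $\Delta(X_A)$, let $p,r$ be $i$-disjoint and let $q,s$ be $i$-disjoint. If $p\succ_z q$ and $r\sim_z s$, then $p\alpha r\succ_z q\alpha s$ for every $\alpha\in(0,1)$.
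\end{axiom}

A \textit{walk} is a sequence $i^1,\dots,i^n$ of dimensions, possibly with repetitions, in which $i^k\not\perp i^{k+1}$ for all $k<n$.

\begin{axiom}[RCT Perfection]\label{x:perf}
If a walk satisfies $i^1\hra i^k$ and $i^n\hra i^k$ whenever $1<k<n$, then $i^1\hra i^n$ or $i^n\hra i^1$.
\end{axiom}

\begin{axiom}[Weak Continuity]\label{x:cont}
For $p,q,r\in\Delta(X)$, the following sets are closed: $\{\alpha\in[0,1]:p\alpha q\succsim r\}$, $\{\alpha\in[0,1]:r\succsim p\alpha q\}$, $\{x\in X:x\succsim p\}$, and $\{x\in X:p\succsim x\}$.
\end{axiom}

\begin{theorem}[Ke and Zhang]\label{t:main}
Axioms \ref{x:wo}--\ref{x:cont} hold if and only if $\succsim$ has an SMEU representation.
\end{theorem}

\textbf{The Graph Behind the Axioms.} Join $i$ and $j$ by an edge when $i\not\perp j$. Connectedness and components of a set $A\subseteq I$ refer to the subgraph induced on $A$. The minimally separable subsets of $A$ are exactly its components, provided there are at least two. Axiom \ref{x:sep} thus separates the components of a disconnected set. Lemma \ref{l:lead} shows that Axiom \ref{x:perf} provides each connected set with a leader, to which Axiom \ref{x:ci} applies. The tree is obtained by alternately splitting into components and removing leaders.

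\section{Conclusion}\label{s:end}

The SMEU theorem follows from the mixture-set theorem and elementary arguments on cubes and finite graphs. The proof places no restriction on the leaders selected in the construction, so every selection yields a representation. Ke and Zhang also study how to choose among the resulting trees, as well as special cases and applications. We have not revisited those results.

\appendix

\section{Proofs}\label{a:proofs}

For $i\in A$, a real- or vector-valued function $F$ on $\Delta(X_A)$ is \textit{$i$-affine} if $F(p\alpha q)=\alpha F(p)+(1-\alpha)F(q)$ whenever $p$ and $q$ are $i$-disjoint. Equivalently,
\begin{equation}\label{e:aff}
F(p)=\sum_{a\in\supp p_i}p_i(a)\,F\big(p(\cdot\mid x_i=a)\big)\qquad\text{for all }p.
\end{equation}
In particular, such a function satisfies $F(p)=\bE^pF(x)$ when $p$ is $i$-distinct. A real-valued $F$ is \textit{regular} if it is continuous and strictly increasing on $X_A$ and $F(\zero)\leqslant F(p)\leqslant F(\one)$ for all $p$. A regular function has the same range on $X_A$ as on $\Delta(X_A)$.

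We use three elementary facts.
\begin{itemize}
\item[(F1)] Assume Axioms \ref{x:wo}, \ref{x:mon}, and \ref{x:cont}. If $\one\succsim_z p\succsim_z\zero$, then $p\sim_z e_z(p)\one$ for a unique $e_z(p)\in[0,1]$, because $[0,1]$ is connected. On $X_A$ the function $e_z$ is strictly increasing, and it is continuous because its upper and lower level sets are closed. We write $e$ when $A=I$.

\item[(F2)] Let $f$ be continuous and strictly increasing on $X_A$, where $|A|\geqslant2$. Let $i,j\in A$ and $f(\zero)<t<f(\one)$. Then $f(x)=t$ has an interior solution with $x_i$ and $x_j$ outside any given finite set. Indeed, start from the solution on the diagonal and pick two coordinates that include $i$ and $j$. Every small increase in one is offset by a decrease in the other, and different increases need different decreases.

\item[(F3)] Let $B_1,\dots,B_m$ partition $A$, and let $f(x)=\phi(f_1(x_{B_1}),\dots,f_m(x_{B_m}))$ on $X_A$. If $f$ and all $f_l$ are continuous and strictly increasing, then so is $\phi$ on the box $\prod_l f_l(X_{B_l})$. This holds because $t\mapsto f_l(t\one)$ is an increasing homeomorphism of $[0,1]$ onto $f_l(X_{B_l})$.
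\end{itemize}

A \textit{mixture set} is a set with operations $a\alpha b$, $\alpha\in[0,1]$, such that $a1b=a$, $a\alpha b=b(1-\alpha)a$, and $(a\beta b)\alpha b=a(\alpha\beta)b$. The following version of the theorem of \citet{HM} is contained in \citet[Theorem 8.4]{F70}, whose Archimedean condition follows from the closedness assumed here.

\begin{mst}
Let $\succsim$ be complete and transitive on a mixture set. Suppose that, for all $a,b,c$, the sets $\{\alpha:a\alpha b\succsim c\}$ and $\{\alpha:c\succsim a\alpha b\}$ are closed, and $a\succ b$ implies $a\alpha c\succ b\alpha c$ for $\alpha\in(0,1)$. Then $\succsim$ is represented by a function $V$ with $V(a\alpha b)=\alpha V(a)+(1-\alpha)V(b)$.
\end{mst}

\subsection{Preliminary Results}

The two lemmas of this subsection serve both directions of Theorem \ref{t:main}.

\begin{lemma}\label{l:prop}
Assume Axioms \ref{x:wo}, \ref{x:mon}, and \ref{x:cont}. Suppose $i\hra i$, and let $R$ be the set of dimensions reachable from $i$ along $\hra$. If $\bx,\by$ are $i$-distinct lists with $x^k_{R^\cp}=y^k_{R^\cp}$ and $x^k\succsim y^k$ for all $k$, then $P(\bx)\succsim P(\by)$ for all weights. Consequently, $\hra$ is transitive.
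\end{lemma}

\begin{proof}
The last assertion follows from the first, because $i\hra j$ contains $i\hra i$ as a special case. For the first, fix the weights and assume $R\neq\{i\}$, since otherwise there is nothing to prove.

\smallskip
\textit{Interpolation.} Let $i\in J\subseteq I$ with $|J|\geqslant2$, and put $\rho(x)=(e(x),x_{J^\cp})$. Consider any $i$-distinct lists $\bx,\by$ such that, for each $k$, the vectors $\rho(x^k)$ and $\rho(y^k)$ differ in at most one coordinate. For $s\in[0,1]$, let $Z(s)$ be the set of $i$-distinct lists $\bz$ with
\[
\rho(z^k)=(1-s)\rho(x^k)+s\rho(y^k)=:\big(t^k(s),b^k(s)\big)\qquad\text{for all }k.
\]
Then $\bx\in Z(0)$ and $\by\in Z(1)$. We claim:
\begin{quote}
$(*)$ Given $j\in J$ and $s_0\in[0,1]$, there are $j$-distinct lists $\bz(s)\in Z(s)$, defined for all $s\in[0,1]$ near $s_0$, whose coordinates in $J\setminus\{j\}$ do not depend on $s$.
\end{quote}
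We need zeros $\zeta\in X_J$ of $g^k(\zeta,s)=e(\zeta,b^k(s))-t^k(s)$. This function is continuous, strictly increasing in $\zeta$, and either constant or strictly monotone in $s$. It vanishes at $(x^k_J,0)$ and $(y^k_J,1)$, so
\begin{equation}\label{e:sign}
g^k(\zero,s)\leqslant0\leqslant g^k(\one,s)\qquad\text{for all }s\in[0,1].
\end{equation}
For the same reasons, $g^k(\one,s_0)=0$ forces $x^k_J=\one$ if $s_0<1$, and $y^k_J=\one$ if $s_0=1$. Since the lists are $i$-distinct, this happens for at most one $k$, and for that $k$ we set $\zeta^k=\one$. Likewise $g^k(\zero,s_0)=0$ for at most one $k$, and there we set $\zeta^k=\zero$. For the remaining $k$, use (F2) to choose interior zeros $\zeta^k$ of $g^k(\cdot,s_0)$ one after another, so that the whole list $(\zeta^k)$ is $i$-distinct and $j$-distinct.

Let $L^k\subseteq X_J$ be the segment obtained from $\zeta^k$ by varying coordinate $j$ by at most $\varepsilon$, where $\varepsilon>0$ is so small that these segments have disjoint $j$-ranges. For $s$ near $s_0$, the function $g^k(\cdot,s)$ is nonpositive at the lower end of $L^k$ and nonnegative at the upper end. This follows from \eqref{e:sign} if that end is $\zeta^k$, and from continuity otherwise. Choosing a zero in each $L^k$ proves $(*)$.

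\smallskip
\textit{Indifference.} Call $J$ \textit{free} if $P(\bx)\sim P(\by)$ for all $i$-distinct lists with $x^k\sim y^k$ and $x^k_{J^\cp}=y^k_{J^\cp}$ for all $k$. When $J$ is free, all lists in $Z(s)$ give lotteries in a single indifference class, which we denote by $v(s)$.

Some $j\neq i$ has $i\hra j$, and then $\{i,j\}$ is free. Next, suppose that $J$ is free, $j\in J$, $l\notin J$, and $j\hra l$. Let $\bx,\by$ be $i$-distinct lists that are termwise indifferent and agree outside $J\cup\{l\}$. The lists $\bz(s)$ in $(*)$ are $j$-distinct, termwise indifferent, and equal outside $\{j,l\}$. Since $j\hra l$, the function $v$ is locally constant, so $v(0)=v(1)$. Hence $J\cup\{l\}$ is free. Adding one dimension at a time shows that $R$ is free.

\smallskip
\textit{Dominance.} Take $\bx,\by$ as in the lemma and apply $(*)$ with $J=R$ and $j=i$. The lists $\bz(s)$ differ only in dimension $i$, and each term gets weakly worse as $s$ grows. Since $i\hra i$, the function $v$ is nonincreasing near every point of $[0,1]$. By compactness, $v(0)\succsim v(1)$.
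\end{proof}

\begin{lemma}\label{l:lead}
If $\hra$ is transitive, then Axiom \ref{x:perf} holds if and only if every nonempty connected set has a leader.
\end{lemma}

\begin{proof}
A nonempty set is connected exactly when it is the set of terms of a walk $i^1,\dots,i^n$. Assume the axiom and argue by induction on $n$. For $n=1$, apply the axiom to the walk $i^1,i^1$. For $n\geqslant2$, let $a$ lead $\{i^1,\dots,i^{n-1}\}$ and let $b$ lead $\{i^2,\dots,i^n\}$. By transitivity it suffices to show $a\hra b$ or $b\hra a$. If $a\neq i^1$, then $b\hra a$. If $b\neq i^n$, then $a\hra b$. The remaining case is the axiom.

Conversely, let $a$ lead the terms of a walk as in the axiom. If $a$ is $i^1$ or $i^n$, we are done. Otherwise $i^1\hra a\hra i^n$.
\end{proof}

\subsection{Proof of Sufficiency}

Assume Axioms \ref{x:wo}--\ref{x:cont}. By Lemmas \ref{l:prop} and \ref{l:lead}, every nonempty connected set has a leader.

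\medskip
\textit{Step 1: Conditional preferences.}

\begin{lemma}\label{l:comp}
Let $B_1,\dots,B_m$ be the components of $A$, and fix $z\in X_{A^\cp}$. The preference $\succsim_{(z,y)}$ on $\Delta(X_{B_l})$ is the same for all $y\in X_{A\setminus B_l}$; call it $\succsim^l$. If $p_{B_l}\succsim^l q_{B_l}$ for all $l$, then $p\succsim_z q$, strictly so if one of the comparisons is strict.
\end{lemma}

\begin{proof}
We may assume $m\geqslant2$. By Axiom \ref{x:sep} with $r=y$, two lotteries with the same marginal on $A\setminus B_l$ are ranked as $\succsim_{(z,y)}$ ranks their marginals on $B_l$. This gives the first assertion. Put $p^0=p$ and $p^l=(q_{B_l},p^{l-1}_{A\setminus B_l})$. Then $p^{l-1}\succsim_z p^l$, strictly if $p_{B_l}\succ^l q_{B_l}$. The chain ends at $p^m=(q_{B_1},\dots,q_{B_m})$, and the same chain started at $q$ shows that $p^m\sim_z q$.
\end{proof}

\begin{lemma}\label{l:affine}
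Let $A\neq\emptyset$ and $z\in X_{A^\cp}$.
\begin{itemize}
\item[\rm(a)] Every $p\in\Delta(X_A)$ is $\zero$, is $\one$, or is \emph{inner}, meaning that $\one\succ_z p\succ_z\zero$.
\item[\rm(b)] If $i$ leads $A$, then $\succsim_z$ has a regular $i$-affine representation.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the subscript $z$. Given (a), any $i$-affine representation $F$ is regular. Indeed, $F$ takes every value in $[F(\zero),F(\one)]$ on the lotteries $\one\alpha\zero$, and hence on the diagonal by (F1). The increasing map $t\mapsto F(t\one)$ is therefore continuous, and so is $F(x)=F(e(x)\one)$.

We argue by induction on $|A|$. If $|A|=1$, Axiom \ref{x:one} and the mixture-set theorem give an expected utility representation. Its index is strictly increasing, so (a) and (b) hold. If $A$ has no leader, it is disconnected, and (a) follows from Lemma \ref{l:comp} and the induction hypothesis. So let $|A|\geqslant2$ and let $i$ lead $A$. Below, ``disjoint'' means $i$-disjoint, and $\alpha,\beta\in(0,1)$.

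\smallskip
\textit{Betweenness.} Let $p,r$ be disjoint lotteries for which (a) holds. We show that
\begin{equation}\label{e:betw}
p\succ r\ \Longrightarrow\ p\succ p\alpha r\succ r,\qquad\qquad p\sim r\ \Longrightarrow\ p\alpha r\sim p.
\end{equation}
Put $y=e(p)\one$, and let $y'\neq y$ differ from $y$ only in dimension $i$. If $y'\succ r$, Axiom \ref{x:ci} gives $y\alpha y'\succ p\alpha r$. By the one-dimensional case, $y\alpha y'$ is ranked between $y$ and $y'$. If $p\succ r$, then $y\neq\zero$, and taking $y'$ just below $y$ yields $p\succ p\alpha r$. If $p\sim r$, both are inner because $p\neq r$. Then $y'\succ p\alpha r$ for every $y'$ above $y$, and Axiom \ref{x:cont} yields $p\succsim p\alpha r$. The lower bounds follow by reversing all inequalities.

By the induction hypothesis and Axiom \ref{x:mon}, (a) holds when $p_i$ is degenerate. By \eqref{e:betw} and induction on $|\supp p_i|$, it holds for all $p$.

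\smallskip
\textit{Substitution.} Let $p,r$ be disjoint, let $q,s$ be disjoint, and let $p$ be inner. Then
\begin{equation}\label{e:subs}
p\sim q\ \text{ and }\ r\sim s\quad\Longrightarrow\quad p\alpha r\sim q\alpha s.
\end{equation}
To see this, take a diagonal point $y\succ p$ disjoint from $p$ and $r$. By \eqref{e:betw}, $p\beta y\succ q$, so Axiom \ref{x:ci} gives $(p\alpha r)\beta(y\alpha r)=(p\beta y)\alpha r\succ q\alpha s$. Letting $\beta\to1$ gives $p\alpha r\succsim q\alpha s$, and symmetry gives the converse.

\smallskip
\textit{Mixing classes.} Let $M$ be the set of indifference classes $[p]$ of inner lotteries. By (F2), each class in $M$ has a member disjoint from any finitely many given lotteries. Define the mixtures of two classes by mixing disjoint representatives. By \eqref{e:subs} and (a), this is a well-defined operation on $M$. The first two mixture-set identities are clear. For the third, take pairwise disjoint $p,r,r'$ with $r\sim r'$. Then $(p\beta r)\alpha r'=p(\alpha\beta)r''$, where $r''$ is a mixture of $r$ and $r'$, and $r''\sim r$ by \eqref{e:betw}. Axioms \ref{x:ci} and \ref{x:cont} supply the hypotheses of the mixture-set theorem, so the order on $M$ has an affine representation $V$.

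Fix a class $\mu\in M$. For any lottery $p$, inner or not, put $F(p)=V([p\tfrac12 m])$, where $m\in\mu$ is disjoint from $p$. The lottery $p\tfrac12m$ is inner by (a). By \eqref{e:subs}, with $m$ as the inner lottery, $F(p)$ depends only on $[p]$. By Axiom \ref{x:ci}, $F$ represents the preference. Finally, for disjoint $p,r$, choose $m,m'\in\mu$ disjoint from each other and from both. Then
\[
(p\alpha r)\tfrac12(m\alpha m')=(p\tfrac12m)\,\alpha\,(r\tfrac12m')\qquad\text{and}\qquad m\alpha m'\in\mu.
\]
Applying $V$ gives $F(p\alpha r)=\alpha F(p)+(1-\alpha)F(r)$.
\end{proof}

\textit{Step 2: The tree and its indices.}

\smallskip
Choose a leader $j$ in each component of $I$, make it a child of $o$, and call that component $S(j)$. Recursively, choose a leader $k$ in each component of $S(j)\setminus\{j\}$, make it a child of $j$, and call that component $S(k)$. The result is an RCT with singleton vertices in which each $j$ leads its subtree $S(j)$.

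The conditional preference on $\Delta(X_{S(k)})$ depends only on the history at $k$. For a child of $o$, this is Lemma \ref{l:comp} with $A=I$. For a child $k$ of $j$, coordinates outside $S(j)\cup\bar a(j)$ are irrelevant by induction, and those in the other subtrees below $j$ are irrelevant by Lemma \ref{l:comp} with $A=S(j)\setminus\{j\}$.

For each $j$ and each history $h$ at $j$, Lemma \ref{l:affine}(b) thus gives a $j$-affine function $U^j_h$ that satisfies both conditions of Definition \ref{d:smeu}. At the root take $U^o=e$, which is defined on all of $\Delta(X)$ by Lemma \ref{l:affine}(a). By Lemma \ref{l:comp}, for $a\in X_j$ the number $U^j_h(a,q)$ depends on $q$ only through $(U^k_{(h,a)}(q_{S(k)}))_{k\in c(j)}$. Let $u^j(h,a,\cdot)$ express this dependence, with arbitrary values at vectors that do not occur. At a leaf this means $u^j(h,a)=U^j_h(a)$. Then \eqref{e:aff} for $U^j_h$ is exactly \eqref{e:rec}. Defining $u^o$ in the same way gives \eqref{e:root}. This proves sufficiency.\qed

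\subsection{Proof of Necessity}\label{a:nec}

Fix an SMEU representation. We may assume that its vertices are singletons. Indeed, replace each cell $C$ by a path through its members. Give the last member the index $u^C$, and let every earlier member return the utility of its child unchanged. By iterated expectations, the utility at each new vertex is $U^C_h$ with the earlier coordinates of $C$ fixed, so both conditions of Definition \ref{d:smeu} persist. The tree now stays fixed.

A \textit{section} is a function obtained from $U^o$ or some $U^j_h$ by fixing some of its coordinates (possibly none) at sure values. Every section represents a conditional preference.

\medskip
\textit{Step 1: Direct consequences of the recursion.}

\begin{lemma}\label{l:dec}
{\rm(a)} Each $u^j(h,a,\cdot)$, and also $u^o$, is continuous and strictly increasing on the product of the ranges of its children's utilities. Every section is regular, and is continuous on the simplex of lotteries supported in any given finite set.

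{\rm(b)} Let $A\neq\emptyset$ and $z\in X_{A^\cp}$. Let $j_1,\dots,j_m$ be the members of $A$ with no proper ancestor in $A$, so that the blocks $B_l=A\cap S(j_l)$ partition $A$. Every regular representation $F$ of $\succsim_z$ has the form
\begin{equation}\label{e:dec}
F=\phi\circ\vec F,\qquad \vec F(p)=\big(F_1(p_{B_1}),\dots,F_m(p_{B_m})\big),
\end{equation}
where $F_l$ is a $j_l$-affine section and $\phi$ is continuous and strictly increasing on the box $\vec F(\Delta(X_A))=\vec F(X_A)$.
\end{lemma}

\begin{proof}
(a) By (F3), each aggregator is continuous and strictly increasing on the compact box of values that its children's utilities take at sure outcomes. We show from the leaves upward that $U^j_h(x)\leqslant U^j_h(p)\leqslant U^j_h(x')$ whenever $x\leqslant y\leqslant x'$ for all $y\in\supp p$. By induction, the children's utilities in \eqref{e:rec} lie in that box, and the value of the aggregator at $a\in\supp p_j$ lies between $U^j_h(a,x_{S(j)\setminus\{j\}})$ and $U^j_h(a,x'_{S(j)\setminus\{j\}})$. This proves the bounds, which make every section regular. The same induction gives continuity on finite simplices: each summand of \eqref{e:rec} is continuous where $p_j(a)>0$, and it tends to zero with $p_j(a)$ because the aggregator is bounded. Both conclusions pass to $U^o$ through \eqref{e:root}.

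(b) The point $z$ determines a history $h_l$ at $j_l$. Let $F_l$ be $U^{j_l}_{h_l}$ with the coordinates outside $A$ fixed at $z$. It is $j_l$-affine by \eqref{e:rec}. In the recursion for $U^o(p,z)$, every vertex outside the subtrees $S(j_l)$ has a sure outcome. So $U^o(p,z)$, and hence $F(p)$, depends only on $\vec F(p)$. Now use regularity and (F3).
\end{proof}

\begin{lemma}\label{l:rel}
If $j\in S(i)$, then $i\hra j$. Every nonempty connected set $B$ has a member $i$ with $B\subseteq S(i)$.
\end{lemma}

\begin{proof}
Let $j\in S(i)$ and take $\bx,\by$ as in Definition \ref{d:hra}. The points $x^k$ and $y^k$ agree outside $S(i)$, so $U^i_h(x^k_{S(i)})\geqslant U^i_h(y^k_{S(i)})$ at their common history $h$. The lists are $i$-distinct, so the utility at vertex $i$ after each history is an average of such terms. It is therefore at least as large under $P(\bx)$ as under $P(\by)$. The two lotteries have the same marginal outside $S(i)$, and the aggregators are increasing, so this inequality passes up to the root.

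If neither of $i,j$ lies in the subtree of the other, every path from the root omits one of them. Since $U^o(p)$ depends only on the marginals of $p$ on such paths, $i\perp j$. Now follow a walk that covers $B$, and suppose its terms so far lie in $S(i)$, where $i$ is one of them. The next term is a weak ancestor or a descendant of the current one. It therefore lies in $S(i)$ or is an ancestor of $i$, and in the latter case it takes over the role of $i$.
\end{proof}

Axioms \ref{x:wo}, \ref{x:mon}, and \ref{x:cont} follow from Definition \ref{d:smeu} and Lemma \ref{l:dec}(a). Axiom \ref{x:one} holds because $U^i_h$ is an expected utility when all coordinates but $i$ are fixed. Lemma \ref{l:prop} now applies, and Lemmas \ref{l:lead} and \ref{l:rel} give Axiom \ref{x:perf}.

\medskip
\textit{Step 2: Uncorrelated separability.}

\begin{lemma}\label{l:add}
Let $B$ and $C$ be nonempty with $B\perp C$, and let $F$ be a section on $\Delta(X_{B\cup C})$ that is $j$-affine for some $j\in B\cup C$. Then $F(p)=F'(p_B)+F''(p_C)$ for some functions $F'$ and $F''$.
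\end{lemma}

\begin{proof}
A \textit{swap} is a signed measure $(\delta_b-\delta_{b'})\otimes(\delta_c-\delta_{c'})$ in which $b,b'\in X_B$ differ in a single dimension $i$ and $c,c'\in X_C$ differ in a single dimension $k$. Summing out either $i$ or $k$ annihilates it. Since $i\perp k$, two lotteries that differ by a multiple of a swap have the same value of $F$.

Suppose $p_B=q_B$ and $p_C=q_C$. Then
\[
q-p=\sum_{b,c}\big(q(b,c)-p(b,c)\big)\,(\delta_b-\delta_\zero)\otimes(\delta_c-\delta_\zero).
\]
Telescoping each factor one coordinate at a time gives $q-p=\nu_1+\dots+\nu_T$, where each $\nu_t$ is a multiple of a swap. Let $r$ be a lottery whose support contains those of all the $\nu_t$, and fix $\alpha\in(0,1)$. Move from $p\alpha r$ to $q\alpha r$ by adding $\frac{\alpha}{n}\nu_1,\dots,\frac{\alpha}{n}\nu_T$ in turn, for $n$ rounds. Each intermediate measure equals $p'\alpha r$, for some mixture $p'$ of $p$ and $q$, plus an error of size $O(1/n)$ and total mass zero on $\supp r$. For large $n$ all these measures are lotteries, so $F(p\alpha r)=F(q\alpha r)$. Letting $\alpha\to1$ gives $F(p)=F(q)$. Thus $F(p)=F(p_B,p_C)$ for every $p$.

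By symmetry, assume $j\in C$. Let $q\in\Delta(X_B)$, and let $r,r'\in\Delta(X_C)$ be $j$-disjoint. The lotteries $(q,r)\frac12(\zero,r')$ and $(\zero,r)\frac12(q,r')$ have the same marginals on $B$ and on $C$. Since $F$ is $j$-affine,
\[
F(q,r)-F(\zero,r)=F(q,r')-F(\zero,r').
\]
Any two lotteries on $X_C$ are $j$-disjoint from a common third, so this difference is a function $F'(q)$ of $q$ alone. Take $F''=F(\zero,\cdot)$.
\end{proof}

Let $B$ be a component of $A$, and decompose $F=U^o(\cdot,z)$ as in \eqref{e:dec}. By Lemma \ref{l:rel}, $B$ lies in one block, say $B_1$. By Lemma \ref{l:add}, $F_1(p_{B_1})=F'(p_B)+F''(p_{B_1\setminus B})$; if $B=B_1$, take $F'=F_1$ and $F''=0$. Since $\phi$ is strictly increasing, any two lotteries with the same marginal on $A\setminus B$ are ranked by the value of $F'$ at their marginals on $B$. This is Axiom \ref{x:sep}.

\medskip
\textit{Step 3: Conditional independence.}

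\smallskip
Call a list or lottery in $X_A$ \textit{generic} if it is $j$-distinct for every $j\in A$. Given a decomposition \eqref{e:dec}, define
\[
\widehat F(p)=\phi\big(\bE^p\vec F(x)\big).
\]
Then $F=\widehat F$ on generic lotteries, since each $F_l$ is $j_l$-affine. Moreover, $\widehat F(P(\bx))$ is continuous in the list $\bx$, and generic lists are dense.

\begin{lemma}\label{l:key}
Let $F=\phi\circ\vec F$ be as in Lemma \ref{l:dec}{\rm(b)}, and let $i\in A$. If $F=\widehat F$ on all $i$-distinct lotteries, then $\vec F$ is $i$-affine.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Take $q\in\Delta(X_{B_l})$, and assume that $q$ is $i$-distinct if $i\in B_l$. Extend $q$ to an $i$-distinct lottery $p$ on $X_A$ by giving its support points pairwise distinct values in each dimension of $A\setminus B_l$. The vectors $\vec F(p)$ and $\bE^p\vec F(x)$ agree outside entry $l$ and have the same image under the strictly increasing function $\phi$. So they agree in entry $l$ as well:
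\begin{equation}\label{e:eu}
F_l(q)=\bE^qF_l(x).
\end{equation}
Thus $F_l$ is an expected utility if $i\notin B_l$. It remains to treat the block $B_l$ that contains $i$. Put $j=j_l$. If $j=i$, we are done, and this covers the case $|A|=1$.

Otherwise fix $b\in X_j$, and decompose the section $G=F_l(b,\cdot)$ on $\Delta(X_{B_l\setminus\{j\}})$ as $G=\psi\circ\vec G$ by Lemma \ref{l:dec}(b). By \eqref{e:eu}, $G(q)=\bE^qG(x)$ for $i$-distinct $q$. Hence
\[
\widehat G(q)=\psi\big(\bE^q\vec G(x)\big)=\bE^q\psi\big(\vec G(x)\big)
\]
for generic $q$, and by continuity for all $q$. This identity says that $\psi$ is affine on its box. It also shows that $G=\widehat G$ on $i$-distinct lotteries, so $\vec G$ is $i$-affine by induction. Therefore $G$ is $i$-affine, for every $b$. Applying \eqref{e:aff} first in dimension $j$ and then in dimension $i$ gives
\[
F_l(q)=\sum_{(a,b)\in\supp q_{\{i,j\}}}q_{\{i,j\}}(a,b)\,F_l\big(q(\cdot\mid x_i=a,\ x_j=b)\big)
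\]
for all $q\in\Delta(X_{B_l})$. The right-hand side is $i$-affine.
\end{proof}

Now let $i$ lead $A$, and decompose $F=U^o(\cdot,z)$ as in \eqref{e:dec}. By Lemma \ref{l:prop}, $i$-distinct lists in $X_A$ satisfy
\begin{equation}\label{e:dom}
x^k\succsim_z y^k\ \text{ for all }k\quad\Longrightarrow\quad F(P(\bx))\geqslant F(P(\by)).
\end{equation}
Let $\bx$ be $i$-distinct. Each $x^k\neq\zero$ lies in the closure of the relatively open set $\{y:x^k\succ_z y\}$, and at most one $x^k$ equals $\zero$. So $\bx$ is a limit of generic lists $\by$ with $x^k\succsim_z y^k$ for all $k$. For these lists $F(P(\bx))\geqslant F(P(\by))=\widehat F(P(\by))$, and in the limit $F(P(\bx))\geqslant\widehat F(P(\bx))$. Approximation from above gives the reverse inequality. Thus $F=\widehat F$ on $i$-distinct lotteries, and $\vec F$ is $i$-affine by Lemma \ref{l:key}.

Fix $\alpha\in(0,1)$. For $x,y\in X_A$, put
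\[
H(x,y)=\widehat F(x\alpha y)=\phi\big(\alpha\vec F(x)+(1-\alpha)\vec F(y)\big).
\]
This function is continuous and strictly increasing. If $x\succsim_z x'$, then $H(x,y)\geqslant H(x',y)$: this is \eqref{e:dom} when $y_i\notin\{x_i,x'_i\}$, and it extends to all $y$ by continuity. The same holds in the second argument. If $x\succ_z x'$, then $x\neq\zero$ and the scaled point $\lambda x$ satisfies $\lambda x\succsim_z x'$ for some $\lambda\in(0,1)$. So in that case $H(x,y)>H(\lambda x,y)\geqslant H(x',y)$.

Finally, take $p,q,r,s$ as in Axiom \ref{x:ci}. By Lemma \ref{l:dec}(b), there are points $x^p,x^q,x^r,x^s\in X_A$ at which $\vec F$ takes the same values as at these lotteries. Then $x^p\succ_z x^q$ and $x^r\sim_z x^s$. Since $\vec F$ is $i$-affine,
\[
F(p\alpha r)=H(x^p,x^r)>H(x^q,x^r)=H(x^q,x^s)=F(q\alpha s).
\]
This is Axiom \ref{x:ci}, and Theorem \ref{t:main} is proved.\qed

\end{document}
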